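\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}

\newtheorem{df}{\bf Definition}[section]
\newtheorem{thm}[df]{\bf Theorem}
\newtheorem{lem}[df]{\bf Lemma}
\newtheorem{cor}[df]{\bf Corollary}
\newtheorem{rem}[df]{\bf Remark}
\newtheorem*{claim}{\bf Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\act}{\curvearrowright}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
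\newcommand{\id}{\mathrm{id}}
\newcommand{\otm}{\otimes_{\rm min}}
\newcommand{\ota}{\otimes_{\rm alg}}

\title{\bf A short proof of bi-exactness\\ for creation operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Hasegawa, Isono and Kanda on boundary amenability, condition (AO) and solidity for group actions on full, symmetric and anti-symmetric Fock spaces and for free wreath products. A weight built from a quasi-central approximate unit handles the four cases at once, without any estimate on creation operators. One more term in the weight turns relative compactness into ordinary compactness.
\end{abstract}

\section{Introduction}

This note concerns the article \cite{HIK22} of Hasegawa, Isono and Kanda. Building on \cite{HIK20}, they carried Ozawa's method for wreath products over to Fock spaces and free wreath products. We first recall that method.

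Let an exact group $\Gamma$ act on a set $X$ with finite stabilizers. In \cite{Oz06} and \cite[Section 15.3]{BO08}, an element of a wreath product is viewed as a finite configuration on $X$, and each occupied site is given a weight. The normalized weights form a probability measure on $X$. At infinity this measure is equivariant under $\Gamma$ and insensitive to changes at one site, so it produces an amenable boundary action.

In \cite{HIK22}, explicit weights are fixed first and then tested against the operators, case by case. The symmetric case needs an analysis of the unbounded field operators \cite[Lemma 4.9]{HIK22}. When $\Gamma$ is bi-exact, a separate argument with exact sequences of crossed products combines two relative versions of condition (AO) \cite[Proposition 2.4 and Lemma 3.13]{HIK22}. We remove these steps by two observations.

The first is that the weight can be chosen \emph{after} the operators. Any countable family of bounded operators on $\ell^2$ has bounded commutators with some proper function (Lemma \ref{lem-proper}). Once such a function is used as the weight at a single site, the quotient rule gives all the commutation with the boundary that is needed. It does not matter whether the operators are shifts, Weyl unitaries or translations. The second is that bi-exactness of $\Gamma$ can be put into the weight as one more summand. The same proof then gives the relative and the absolute statements. In this way we prove
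\begin{itemize}
\item (Theorem \ref{thm-boundary}) amenability of the boundary actions for the three Fock spaces and for free wreath products \cite[Theorems 4.5, 4.7, 4.10 and 5.4]{HIK22};
\item (Theorem \ref{thm-AO} and Corollary \ref{cor-wreath}) condition (AO), with nuclearity and a ucp lift, and bi-exactness of free wreath products \cite[Proposition 6.1 and Theorem 5.2]{HIK22};
\item (Theorem \ref{thm-solid}) solidity of the actions and of the crossed products \cite[Theorem 6.2]{HIK22}.
\end{itemize}
No lemma of \cite{HIK20,HIK22} is used, and their assumption that $X$ has finitely many orbits is not needed. The general shape of the weight is due to Ozawa. The origin of the other ingredients is explained in Remark \ref{rem-history}.

\tableofcontents

\section{Preliminaries}

\subsection{Amenable actions and bi-exactness}\label{sec-facts}

All groups are countable and discrete. An action of $\Gamma$ on a unital commutative C$^*$-algebra $\cA$ is \emph{amenable} if there is a net of finitely supported maps $\theta_i\colon\Gamma\to\cA_+$ such that
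$$\sum_{\gamma}\theta_i(\gamma)=1,\qquad \Big\|\sum_\gamma|s\cdot\theta_i(\gamma)-\theta_i(s\gamma)|\Big\|\to0\quad(s\in\Gamma).$$
A positive map $\mu$ between commutative C$^*$-algebras satisfies $|\mu(f)|\le\mu(|f|)$. Hence \emph{amenability passes from the domain to the target of a unital positive equivariant map}. A group $\Gamma$ is \emph{bi-exact} if it is exact and there is $\eta\colon\Gamma\to\Prob(\Gamma)$ with
\begin{equation}\label{eq-eta}
\lim_{g\to\infty}\|\eta(sgt)-s\cdot\eta(g)\|_1=0\quad(s,t\in\Gamma).
\end{equation}
This is equivalent to the definition in \cite{HIK22} by \cite[Proposition 15.2.3]{BO08}, and it passes to subgroups. We use the following general facts.
\begin{itemize}
\item[(F1)] $\Gamma$ is exact if and only if the left translation $\Gamma\act\ell^\infty(\Gamma)$ is amenable \cite[Theorem 5.1.7]{BO08}.
\item[(F2)] If $\Gamma\act\cA$ is amenable and $\Gamma$ acts on a unital nuclear C$^*$-algebra $C$, then $(\cA\otm C)\rtimes_{\rm full}\Gamma$ is nuclear \cite[Theorem 4.3.4]{BO08}.
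\item[(F3)] Nuclearity passes to quotients, minimal tensor products and closures of increasing unions. The bidual of a nuclear C$^*$-algebra is injective. A nuclear ucp map from a separable C$^*$-algebra into a quotient has a ucp lift (Choi--Effros). See \cite{BO08}.
\item[(F4)] If $\Delta$ is bi-exact, the left translation on
$$\mathcal S(\Delta):=\{f\in\ell^\infty(\Delta)\mid f-f(\,\cdot\,t)\in c_0(\Delta)\text{ for all }t\in\Delta\}$$
is amenable \cite[Section 15.2]{BO08}. An exact group $G$ is bi-exact if there is a ucp map $\theta\colon C^*_\lambda(G)\otm C^*_\rho(G)\to\B(\ell^2(G))$ with $\theta(a\otimes b)-ab$ compact for all $a,b$ \cite[Lemma 15.1.4]{BO08}.
\item[(F5)] The reduced free product of two unital nuclear C$^*$-algebras, for states with faithful GNS representations, is nuclear if one of the states is pure \cite{Oz02}.
\item[(F6)] A diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer \cite[Lemma 2.1]{HU16}.
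\end{itemize}

\subsection{Proper functions and relative compact operators}

Let $Z$ be a countable set. We regard operators on $\ell^2(Z)$ as matrices, and functions on $Z$, bounded or not, as diagonal matrices. A product with a diagonal matrix is defined entrywise, so no question of domains arises. A matrix is \emph{bounded} if it is the matrix of a bounded operator. A function $h\ge0$ is \emph{proper} if all the sets $\{h\le r\}$ are finite.

\begin{lem}\label{lem-proper}
Let $\iota\colon Z\to Z$ satisfy $\iota^2=\id$, and let $b_1,b_2,\ldots\in\B(\ell^2(Z))$. There is a proper $\iota$-invariant function $h\colon Z\to[0,\infty)$ such that $[h,b_j]$ is bounded for every $j$.
\end{lem}
\begin{proof}
Take finite $\iota$-invariant sets $Z_k$ increasing to $Z$. For each $j$, the compact operators $[1_{Z_k},b_j]$ are uniformly bounded and tend to $0$ strongly, hence weakly in the Banach space $\K(\ell^2(Z))$. By Mazur's theorem, there is a convex combination $e_n$ of $\{1_{Z_k}\mid k\ge n\}$ with $\|[e_n,b_j]\|\le2^{-n}$ for all $j\le n$. Put $h:=\sum_{n\ge1}(1-e_n)$. It is finite because $e_n=1$ on $Z_n$, and proper because each $e_n$ has finite support. The series $[h,b_j]=-\sum_n[e_n,b_j]$ converges in norm.
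\end{proof}

For a family $\cG$ of subsets of $Z$ closed under finite unions, let $\K(\cG)$ be the norm closure of $\bigcup_{Y\in\cG}1_Y\B(\ell^2(Z))1_Y$. Its multiplier algebra $\rM(\K(\cG))\subset\B(\ell^2(Z))$ contains $\ell^\infty(Z)$. We put $c_0(\cG):=\K(\cG)\cap\ell^\infty(Z)$. If $\cG$ is the family of sets on which a function $L\colon Z\to[1,\infty)$ is bounded, then $c_0(\cG)$ consists of the bounded functions that tend to $0$ as $L\to\infty$.

\begin{lem}\label{lem-quotient}
Let $L$ and $\cG$ be as in the last sentence, and let $T\in\B(\ell^2(Z))$ be such that $[L,T]$ is bounded. Then $T\in\rM(\K(\cG))$. If $\omega\colon Z\to\C$ is such that $F:=\omega/L$ and $[\omega,T]$ are bounded, then $[F,T]\in\K(\cG)$.
\end{lem}
\begin{proof}
Put $p_r:=1_{\{L\le r\}}$. If $LR$ and $RL$ are bounded, then $\|(1-p_r)R\|$ and $\|R(1-p_r)\|$ are $O(1/r)$, so $R\in\K(\cG)$. This applies to $R=Tp_r$, since $LTp_r=TLp_r+[L,T]p_r$, and likewise to $T^*p_r$. Hence $T$ is a multiplier. It also applies to $R=[F,T]$, by the quotient rule
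$$L[F,T]=[\omega,T]-[L,T]F,\qquad [F,T]L=[\omega,T]-F[L,T].\qedhere$$
\end{proof}

\section{Bi-exactness on Fock spaces and free products}

\subsection{Basic setting}\label{sec-setting}

From now on, $\Gamma$ acts with finite stabilizers on a nonempty countable set $X$, and $I\colon X\to X$ is an equivariant map with $I^2=\id$.

Let $E$ be a countable set with a base point $o$ and an involution $a\mapsto\bar a$ fixing $o$. A \emph{syllable} is a pair $(x,a)$ with \emph{site} $x\in X$ and \emph{value} $a\in E\setminus\{o\}$. The set $S$ of \emph{words} is one of the following:
\begin{itemize}
\item (ordered) finite sequences of syllables in which consecutive sites are distinct;
\item (unordered) finite sets of syllables with distinct sites.
\end{itemize}
The set of sites of a word $w$ is $\supp w$. The group $\Gamma$ acts on $S$ by moving the sites. The word $w^*$ is obtained by replacing each $(x,a)$ with $(Ix,\bar a)$ and reversing the order, if there is one.

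Let $S_x$ be the set of words that do not begin at the site $x$ in the ordered case, and that have no syllable at $x$ in the unordered case. Adding $(x,a)$ in front of a word, or nothing if $a=o$, is a bijection $E\times S_x\to S$. For $b\in\B(\ell^2(E))$ we put
$$b_x:=b\otimes1\quad\text{on}\quad\ell^2(E)\otimes\ell^2(S_x)=\ell^2(S).$$

We consider four cases, each with a C$^*$-algebra $\cC\subset\B(\ell^2(S))$. In the first three, $o=0$, $\bar a=a$, the syllable $(x,k)$ stands for $k$ particles at $x$, and $\ell(x):=\ell(\delta_x)$ is the left creation operator.
\begin{itemize}
\item (full) $E=\{0,1,2,\ldots\}$ and words are ordered. Then $\ell^2(S)$ is the full Fock space of $\ell^2(X)$, and $\ell(x)=b_x$ for the unilateral shift $b$. Put $\cC:=\mathrm C^*\{\ell(x)\mid x\in X\}$.
\item (sym) $E=\{0,1,2,\ldots\}$ and words are unordered. Normalized monomials identify $\ell^2(S)$ with the symmetric Fock space. The field operator $W(x)=\ell(x)+\ell(x)^*$ satisfies $e^{\ri tW(x)}=(e^{\ri tW})_x$, where $W$ is the field operator of one mode. Put $\cC:=\mathrm C^*\{e^{\ri tW(x)}\mid x\in X,\ t\in\Q\}$.
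\item (anti) $E=\{0,1\}$ and words are unordered. Wedge products, taken in a fixed order of $X$, identify $\ell^2(S)$ with the anti-symmetric Fock space. Here $\ell(x)$ is $(e_{1,0})_x$ times a diagonal matrix of signs. Put $\cC:=\mathrm C^*\{\ell(x)\mid x\in X\}$.
\item (free) $E$ is a group $\Delta$, $o=e$, $\bar a=a^{-1}$, $I=\id$, and words are ordered. Then $S=\ast_X\Delta$. Put $\cC:=C^*_\lambda(S)$, which is generated by the operators $(\lambda_a)_x$.
\end{itemize}
In every case there is a countable set $\cT\subset\B(\ell^2(E))$ such that
\begin{equation}\label{eq-local}
\cC\subset\mathrm C^*\big(\ell^\infty(S)\cup\{b_x\mid b\in\cT,\ x\in X\}\big).
\end{equation}

Let $U\colon\Gamma\act\ell^2(S)$ be the second quantization of $\Gamma\act\ell^2(X)$, and let $J_S$ be the anti-linear isometry which reverses tensors and applies $I$. In the free case they are induced by $\Gamma\act S$ and by the group inverse. They commute, $\Ad U_s$ preserves $\cC$, and $U_s\delta_w=\pm\delta_{s\cdot w}$, $J_S\delta_w=\pm\delta_{w^*}$.

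Put $Z:=S\times\Gamma$. On $\ell^2(Z)=\ell^2(S)\otimes\ell^2(\Gamma)$ define
$$\pi(b):=b\otimes1,\qquad u_s:=U_s\otimes\lambda_s,\qquad J(\xi\otimes\delta_g):=U_g^*J_S\xi\otimes\delta_{g^{-1}}.$$
Then $J^2=1$ and
\begin{equation}\label{eq-right}
Ju_sJ=1\otimes\rho_s,\qquad J\pi(b)J=\sum_{g\in\Gamma}U_gJ_SbJ_SU_g^*\otimes e_{g,g}.
\end{equation}
In particular $u_s$ commutes with $Ju_tJ$ and $J\pi(b)J$. Up to signs, $u_s$, $1\otimes\rho_t^{-1}$ and $J$ permute the basis according to
$$szt:=(s\cdot w,\,sgt),\qquad z^*:=(g^{-1}\cdot w^*,\,g^{-1})\qquad\text{for }z=(w,g).$$

\subsection*{Families for relativity and boundary C$^*$-algebras}

A set $Y\subset Z$ belongs to $\cG_0$ if there are $n$ and finite sets $E_0\subset E$, $X_0\subset X$ such that, for all $(w,g)\in Y$, the word $w$ has at most $n$ syllables, with values in $E_0$ and sites in $X_0\cup gX_0$. Let $\cG_1$ be the family of finite subsets of $Z$. We treat both families together:
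\begin{quote}
Fix $\eps\in\{0,1\}$ and put $\cG:=\cG_\eps$. Assume that $\Gamma$ is exact if $\eps=0$, and that $\Gamma$ is bi-exact if $\eps=1$.
\end{quote}
Write $\K:=\K(\cG)$ and let $q\colon\rM(\K)\to\rM(\K)/\K$ be the quotient map. For $\eps=1$, $\K$ is the algebra of compact operators. The family $\cG$ is invariant under $z\mapsto szt$ and $z\mapsto z^*$. Hence $u_s\in\rM(\K)$, and $\Ad J$ descends to $\rM(\K)/\K$. Lemma \ref{lem-commute} will show that $\pi(\cC)\subset\rM(\K)$. Define
\begin{align*}
\ell^\infty(\partial\cG)&:=\{f\in q(\ell^\infty(Z))\mid f\text{ commutes with }q(\pi(\cC))\text{ and }q(J\pi(\cC)J)\},\\
C(\partial\cG)&:=\{f\in\ell^\infty(\partial\cG)\mid f\text{ commutes with }q(Ju_tJ)\text{ for all }t\in\Gamma\}.
\end{align*}
The left and right translations preserve both algebras.

\begin{rem}\upshape
For $\eps=0$ these are the objects of \cite{HIK22}. In the free case, $\cG_0$ is their family by definition. In the Fock cases, their small sets are covered by finitely many sets $\{(w_1\,(g\cdot w_2),g)\mid g\in\Gamma\}$, with words taken up to permutation of the particles. This says precisely that the number of particles is bounded and that they lie in $X_0\cup gX_0$ for some finite $X_0$.

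Outside the symmetric case, they define the boundary by conditions $c\,(f\circ\sigma-f)\in c_0(\cG)$, one for each creation operator or translation $T\delta_z=c(z)\delta_{\sigma(z)}$, where $|c(z)|\in\{0,1\}$. Such a condition is equivalent to $[f,T]\in\K$, since $T^*[f,T]=|c|^2(f\circ\sigma-f)$ and $[f,T]=TT^*[f,T]$.

In the symmetric case they use commutators, but only with the Weyl unitaries for $t=1$. We allow $t\in\Q$ so that $\cC$ generates the whole Gaussian algebra. This shrinks the boundary and enlarges the crossed products (with expectation, at the von Neumann level), so the statements below imply theirs.
\end{rem}

\subsection{Amenability of the boundary action}

This subsection is devoted to the following theorem.

\begin{thm}\label{thm-boundary}
In each of the four cases, the actions $\Gamma\act C(\partial\cG)$ and $\Gamma\times\Gamma\act\ell^\infty(\partial\cG)$ are amenable.
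\end{thm}

Apply Lemma \ref{lem-proper} to $\cT$, to the permutation representation on $\ell^2(X)$, and to the left and right regular representations of $\Gamma$. We obtain proper functions
\begin{itemize}
\item $h$ on $E$, with $h(\bar a)=h(a)$ and $[h,b]$ bounded for all $b\in\cT$;
\item $|\cdot|$ on $X$, with $|Ix|=|x|$ and $\sup_x\big||sx|-|x|\big|<\infty$ for all $s\in\Gamma$;
\item $|\cdot|$ on $\Gamma$, with $|g^{-1}|=|g|$ and $\sup_g\big||sgt|-|g|\big|<\infty$ for all $s,t\in\Gamma$.
\end{itemize}
After adding a bounded function to $h$, we may assume that $h(o)=0$ and $h\ge1$ elsewhere. For $z=(w,g)\in Z$ put
\begin{align*}
m_x(z)&:=1_{\supp w}(x)\min\{|x|,|g^{-1}x|\}+\sum_{\text{syllables }(x,a)\text{ of }w}h(a)\qquad(x\in X),\\
L(z)&:=1+\eps|g|+\sum_{x\in X}m_x(z).
\end{align*}
By properness, $\cG$ is exactly the family of sets on which $L$ is bounded. Indeed, if $L(z)\le r$, then $w$ has at most $r$ syllables, with values in $\{h\le r\}$ and sites in $X_0\cup gX_0$ for $X_0=\{|x|\le r\}$, and also $\eps|g|\le r$. The converse is immediate.

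Call a function $\omega$ on $Z$ \emph{additive} if
$$\omega(z)=c_1(g)+\sum_{x\in X}c(x,g)\,m_x(z),$$
where $c_1$ is arbitrary and $c$ is bounded. The function $L$ is additive. Since $m_x(z^*)=m_{gIx}(z)$, we have $L(z^*)=L(z)$, and $z\mapsto\overline{\omega(z^*)}$ is additive whenever $\omega$ is.

\begin{lem}[Commutativity]\label{lem-commute}
We have $\pi(\cC),J\pi(\cC)J\subset\rM(\K)$. If $\omega$ is additive and $\omega/L$ is bounded, then $q(\omega/L)\in\ell^\infty(\partial\cG)$.
\end{lem}
\begin{proof}
Let $T=\pi(b_x)$ with $b\in\cT$, and use the coordinates $(a,w',g)\in E\times S_x\times\Gamma=Z$. For $y\ne x$, the function $m_y$ does not depend on $a$. The function $m_x$ is the sum of $h(a)$, a function of $w'$, and a function bounded by $|x|$. Thus every additive $\omega$ has the form
$$\omega=c(x,g)h(a)+(\text{a function of }w'\text{ and }g)+(\text{a bounded function}).$$
The commutator of $T$ with the first term is $[h,b]\otimes1\otimes c(x,\cdot\,)$, and with the second term it is $0$. Hence $[\omega,T]$ is bounded, and so is $[\omega,T^*]=-[\overline\omega,T]^*$. This includes the case $\omega=L$. Lemma \ref{lem-quotient} and \eqref{eq-local} now give both assertions for $\pi(\cC)$. Conjugation by $J$ gives them for $J\pi(\cC)J$.
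\end{proof}

Choose a point $x_0$ in each orbit of $X$. For $f\in\ell^\infty(\Gamma)$ and $x\in\Gamma x_0$, let $\tilde f(x)$ be the mean of $f$ over the finite set $\{\gamma\mid\gamma x_0=x\}$. The map $f\mapsto\tilde f$ is unital, positive and equivariant. With $\eta$ as in \eqref{eq-eta}, define
$$\omega_f(z):=\eps|g|\,\langle f,\eta(g)\rangle+\sum_{x\in X}\tilde f(x)\,m_x(z),\qquad\mu(f):=\omega_f/L,$$
where the first term is absent if $\eps=0$. Each $\omega_f$ is additive and $\omega_1=L-1$. So $\mu\colon\ell^\infty(\Gamma)\to\ell^\infty(Z)$ is a positive contraction.

\begin{lem}[Equivariance]\label{lem-equiv}
For $f\in\ell^\infty(\Gamma)$ and $s,t\in\Gamma$, we have $\mu(s\cdot f)(szt)-\mu(f)(z)\to0$ as $L(z)\to\infty$.
\end{lem}
\begin{proof}
Write $o(L)$ for a function of $z=(w,g)$ whose modulus, for every $\delta>0$, is at most $\delta L(z)$ plus a constant. For $r>0$, at most $2\,\#\{x\mid|x|\le r\}$ sites satisfy $\min\{|x|,|g^{-1}x|\}\le r$, and every other site of $w$ contributes at least $r$ to $L(z)$. Hence $\#\supp w=o(L)$.

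The difference $m_{sx}(szt)-m_x(z)$ vanishes for $x\notin\supp w$. For $x\in\supp w$ it equals
$$\min\{|sx|,|t^{-1}g^{-1}x|\}-\min\{|x|,|g^{-1}x|\},$$
which is bounded by a constant depending only on $s$ and $t$. So the sums over $X$ in $\omega_{s\cdot f}(szt)$ and $\omega_f(z)$ differ by $o(L)$. If $\eps=1$, the remaining terms differ by at most
$$\|f\|_\infty\Big(\big||sgt|-|g|\big|+|g|\,\|\eta(sgt)-s\cdot\eta(g)\|_1\Big),$$
which is $o(L)$ by \eqref{eq-eta} and $|g|\le L(z)$. Thus $\omega_{s\cdot f}(szt)-\omega_f(z)=o(L)$, and the case $f=1$ gives $L(szt)-L(z)=o(L)$. Finally, $L(z)\big(\mu(s\cdot f)(szt)-\mu(f)(z)\big)$ equals
$$\big(\omega_{s\cdot f}(szt)-\omega_f(z)\big)-\mu(s\cdot f)(szt)\big(L(szt)-L(z)\big)=o(L).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-boundary}]
The positive map $q\circ\mu$ is unital, since $1-\mu(1)=1/L\in c_0(\cG)$. It takes values in $C(\partial\cG)$ by Lemma \ref{lem-commute} and the case $s=e$ of Lemma \ref{lem-equiv}. It is equivariant by the case $t=e$. By (F1), $\Gamma\act C(\partial\cG)$ is amenable.

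On $JC(\partial\cG)J\subset\ell^\infty(\partial\cG)$, the right translation is therefore amenable, and the left one is trivial. So the multiplication $C(\partial\cG)\otm JC(\partial\cG)J\to\ell^\infty(\partial\cG)$ is a unital $\Gamma\times\Gamma$-equivariant $\ast$-homomorphism whose domain carries a product of two amenable actions. This proves the second assertion.
\end{proof}

\section{Application to rigidity of von Neumann algebras}

\subsection{Examples}\label{sec-examples}

We choose a separable $\Gamma$-invariant C$^*$-subalgebra $B\subset\cC$ as follows, and put $M:=B''$.
\begin{itemize}
\item (sym) Let $I=\id$ and $B:=\cC$. Then $M$ is the Gaussian algebra.
\item (full, anti) Extend $I$ anti-linearly to $\ell^2(X)$, and let $H_\R$ be its real space of fixed vectors. Let $(\Lambda^{\ri t})_{t\in\R}$ be any strongly continuous unitary group on $\ell^2(X)$ which preserves $H_\R$ and commutes with $\Gamma$. Put $\widehat\xi:=\sqrt2\,(1+\Lambda^{-1})^{-1/2}\xi$ and
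$$B:=\mathrm C^*\{\ell(\widehat\xi)+\ell(\widehat\xi)^*\mid\xi\in H_\R\}.$$
Then $M$ is the free Araki--Woods algebra or the Araki--Woods algebra, respectively.
\item (free) Assume that $\Delta$ is bi-exact and let $B:=\cC$. Then $M=L(\ast_X\Delta)$.
\end{itemize}
These are the examples of \cite[Subsection 6.1]{HIK22}. The vacuum vector $\Omega$, given by the empty word, is cyclic and separating for $M$, with modular conjugation $J_S$; see \cite{Sh97,Hi03} and \cite[Subsection 2.4]{HIK22} for this background. Hence
$$\cB:=\mathrm C^*\big(\pi(B),\,u_s\ (s\in\Gamma)\big)=B\rtimes_{\rm red}\Gamma,\qquad N:=\cB''=M\rtimes\Gamma,\qquad N'=JNJ.$$

The next lemma is well known in each case, and we recall the proof.

\begin{lem}\label{lem-nuclear}
There is a nuclear C$^*$-algebra $C$, invariant under $\Ad U$, such that $B\subset C\subset\mathrm C^*(\cC\cup\ell^\infty(S))$ and $\pi(C)$ commutes with $J\pi(C)J$ modulo compact operators.
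\end{lem}
\begin{proof}
In the symmetric and anti-symmetric cases take $C:=B$. The commutators vanish, because $N'=JNJ$. In the first case $B$ is commutative. In the second, the anti-commutators of the generators are scalars, so any finitely many of them generate a finite dimensional algebra.

In the full case take $C:=\cC$. This is a Cuntz--Toeplitz algebra or $\mathcal O_\infty$, hence nuclear \cite{Cu77}. The operator $J_S\ell(y)J_S$ is the right creation operator $r(Iy)$, and $[\ell(x),r(y)]=0$, $[\ell(x)^*,r(y)]=\delta_{x,y}P_{\C\Omega}$.

In the free case put $C_\Delta:=\mathrm C^*(\lambda(\Delta)\cup\mathcal S(\Delta))$ and $C:=\mathrm C^*\{b_x\mid b\in C_\Delta,\ x\in X\}$. By (F2)--(F4), $C_\Delta$ is nuclear. It contains the compact operators, so the vector state of $\delta_e$ is pure. Finitely many sites generate a reduced free product of copies of $C_\Delta$, so $C$ is nuclear by (F5) and (F3). By the definition of $\mathcal S(\Delta)$, the commutator $[b,J_\Delta b'J_\Delta]$ is compact for $b,b'\in C_\Delta$, where $J_\Delta$ is the modular conjugation of $L(\Delta)$. The operators $b_x$ and $J_Sb'_yJ_S$ act on opposite ends of a word, and they commute if $x\ne y$. If $x=y$, their commutator is $[b,J_\Delta b'J_\Delta]$ on the $x$-th copy of $\ell^2(\Delta)$, and $0$ on its orthogonal complement.

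In the last two cases, \eqref{eq-right} shows that the commutator of a left generator at $x$ and a right generator at $y$ is a direct sum over $g\in\Gamma$ of compact operators, which vanish unless $gIy=x$. Since stabilizers are finite, it is compact.
\end{proof}

\subsection{Condition (AO) and solidity}

We continue with these examples and with the assumption on $\eps$ made in Subsection \ref{sec-setting}.

\begin{thm}\label{thm-AO}
The $\ast$-homomorphism
$$\nu\colon\cB\ota J\cB J\to\rM(\K)/\K;\qquad a\otimes b\mapsto q(ab)$$
is bounded for the minimal tensor norm, is nuclear, and has a ucp lift. Thus condition {\rm (AO)} holds relative to $\K(\cG_0)$ if $\Gamma$ is exact, and relative to the compact operators if $\Gamma$ is bi-exact.
\end{thm}
\begin{proof}
Take $C$ from Lemma \ref{lem-nuclear} and put
$$D:=\mathrm C^*\big(C(\partial\cG),\ q(\pi(C)),\ q(u_s)\ (s\in\Gamma)\big)\subset\rM(\K)/\K.$$
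Since $C\subset\mathrm C^*(\cC\cup\ell^\infty(S))$, the algebra $C(\partial\cG)$ commutes with $q(\pi(C))$. So $D$ is a quotient of $(C(\partial\cG)\otm C)\rtimes_{\rm full}\Gamma$, and it is nuclear by Theorem \ref{thm-boundary}, (F2) and (F3).

The algebras $D$ and $JDJ$ commute. Indeed, $C(\partial\cG)$ commutes with the generators of $JDJ$ by its definition, and so $JC(\partial\cG)J$ commutes with $D$. The other pairs of generators commute by Lemma \ref{lem-nuclear} and \eqref{eq-right}. Hence $\nu$ factors as
$$\cB\otm J\cB J\xrightarrow{\ q\otimes q\ }D\otm JDJ\xrightarrow{\ \text{product}\ }\rM(\K)/\K$$
through a nuclear C$^*$-algebra. The lift exists by (F3), as $\cB$ is separable.
\end{proof}

\begin{cor}\label{cor-wreath}
The free wreath product $G=(\ast_X\Delta)\rtimes\Gamma$ is bi-exact if and only if $\Delta$ and $\Gamma$ are bi-exact.
\end{cor}
\begin{proof}
Both groups are subgroups of $G$. Conversely, assume that they are bi-exact. Then $\cB=C^*_\lambda(G)$ embeds in $(\ell^\infty(\Gamma)\otm C)\rtimes_{\rm red}\Gamma$, which is nuclear by (F1)--(F3). So $G$ is exact. Now apply (F4) to the lift in Theorem \ref{thm-AO} for $\eps=1$.
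\end{proof}

Below, a subalgebra is \emph{with expectation} if it is the range of a faithful normal conditional expectation.

\begin{thm}\label{thm-solid}
Let $\Gamma\act M$ be any of the actions in Subsection \ref{sec-examples}, and let $N=M\rtimes\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is exact, the action is solid: $A'\cap N$ is amenable for every diffuse von Neumann subalgebra $A\subset M$ with expectation.
\item If $\Gamma$ is bi-exact, $N$ is solid: the same holds for every diffuse von Neumann subalgebra $A\subset N$ with expectation.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\eps=0$ for item 1 and $\eps=1$ for item 2. In both cases $A\subset N$ is with expectation. Compose this expectation with a state on $A$ given by (F6), to get a faithful normal state $\psi$ on $N$. Choose a Haar unitary $v\in A$ in the centralizer of $\psi$, so that $v^k\to0$ $\sigma$-weakly as $|k|\to\infty$. Put $P:=\{v\}'\cap N$. The subalgebra $A'\cap N$ of $P$ is invariant under the modular group of $\psi$, so it is with expectation by Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}. It suffices to prove that $P$ is injective.

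Let $\Phi\colon\B(\ell^2(Z))\to\{v\}'$ be a point-$\sigma$-weak cluster point of the maps $\frac1n\sum_{k=1}^n\Ad v^k$. It is ucp and $N'$-bimodular. Its restriction to $N$ is a conditional expectation onto $P$ that preserves $\psi$, hence is normal.

\begin{claim}
The map $\Phi$ vanishes on $\K$.
\end{claim}
\begin{proof}
Let $Y\in\cG$. If $\eps=1$, then $1_Y$ has finite rank. If $\eps=0$, then $v=v_0\otimes1$ and $1_Y=\sum_gp_g\otimes e_{g,g}$ with each $p_g$ of finite rank. In both cases $1_Yv^{-k}(\xi\otimes\delta_g)\to0$ in norm for all $\xi$ and $g$. So $v^k1_Yv^{-k}\to0$ strongly and $\Phi(1_Y)=0$. By positivity, $\Phi$ vanishes on $1_Y\B(\ell^2(Z))1_Y$.
\end{proof}

Let $D$ be the nuclear algebra from the proof of Theorem \ref{thm-AO}. If $q(T)\in D$ and $b\in J\cB J$, then $[\Phi(T),b]=\Phi([T,b])=0$ by the claim, so $\Phi(T)\in P$. Thus $\Phi$ induces a ucp map $\Psi\colon D\to P$ with $\Psi\circ q=\Phi$ on $\cB$. Extend $\Psi$ normally to $D^{**}$.

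Let $\sigma\colon\cB^{**}\to N$ be the canonical normal surjection. Since $N$ is a direct summand of $\cB^{**}$, there is a $\ast$-homomorphism $j\colon N\to\cB^{**}$ with $\sigma\circ j=\id$. The normal maps $\Psi\circ(q|_\cB)^{**}$ and $\Phi\circ\sigma$ agree on $\cB$, hence on $\cB^{**}$. So $\Psi\circ(q|_\cB)^{**}\circ j=\Phi|_N$, which is the identity on $P$. We have factored $\id_P$ through the injective algebra $D^{**}$ by completely positive contractions. Therefore $P$ is injective.
\end{proof}

\begin{rem}\label{rem-history}\upshape
We close by comparing the argument with earlier work.
\begin{itemize}
\item The theorems are those of \cite{HIK22}, apart from the number of orbits. The term $\min\{|x|,|g^{-1}x|\}$ and the estimate $\#\supp w=o(L)$ come from \cite[Section 15.3]{BO08}. They are used for free wreath products in \cite[Subsection 5.2]{HIK22}, and again in \cite{Wa26}. Hoshino \cite{Ho26} extends the method of \cite{HIK22} to graph-wreath products.
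\item Lemma \ref{lem-proper} is the classical construction of quasi-central approximate units \cite{AP77,Ar77}, summed as in unbounded Kasparov theory \cite{BJ83}. Chifan and Yang \cite{CY26} use a proper function adapted to finitely many bijections in their work on wreath-like products. What is gained here is the use of operators that do not permute the basis, such as Weyl unitaries.
\item The summand $\eps|g|\eta(g)$ is in the spirit of the arrays of Chifan and Sinclair \cite{CS13}. It replaces the intersection argument of \cite[Lemma 3.13]{HIK22}, which is modelled on \cite[Proposition 15.2.7]{BO08}. In \cite{CY26}, the corresponding step uses cut-off functions and a diagonal argument.
\item Deriving condition (AO) from two commuting nuclear algebras is a known method, see \cite{HG04,HI17}. Lemma \ref{lem-nuclear} follows \cite{Oz06} and \cite[Section 6]{HIK22}. The proof of Theorem \ref{thm-solid} is Ozawa's \cite{Oz04,Oz06}, with the bidual of $D$ in place of local reflexivity.
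\item For Bernoulli and Gaussian actions, solidity holds in greater generality by deformation/rigidity \cite{CI10,Bo12}. Ding and Peterson \cite[Corollary 8.8]{DP23} treat Gaussian crossed products through their theory of biexact von Neumann algebras. We do not recover these more general results.
\end{itemize}
\end{rem}

{\small
\begin{thebibliography}{HIK22}
\bibitem[AP77]{AP77} C. A. Akemann and G. K. Pedersen, \textit{Ideal perturbations of elements in C$^*$-algebras}. Math. Scand. \textbf{41} (1977), 117--139.
\bibitem[Ar77]{Ar77} W. Arveson, \textit{Notes on extensions of C$^*$-algebras}. Duke Math. J. \textbf{44} (1977), 329--355.
\bibitem[BJ83]{BJ83} S. Baaj and P. Julg, \textit{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les C$^*$-modules hilbertiens}. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.
\bibitem[Bo12]{Bo12} R. Boutonnet, \textit{On solid ergodicity for Gaussian actions}. J. Funct. Anal. \textbf{263} (2012), 1040--1063.
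\bibitem[BO08]{BO08} N. P. Brown and N. Ozawa, \textit{C$^*$-algebras and finite-dimensional approximations}. Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.
\bibitem[CI10]{CI10} I. Chifan and A. Ioana, \textit{Ergodic subequivalence relations induced by a Bernoulli action}. Geom. Funct. Anal. \textbf{20} (2010), 53--67.
\bibitem[CS13]{CS13} I. Chifan and T. Sinclair, \textit{On the structural theory of $\rm II_1$ factors of negatively curved groups}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 1--33.
\bibitem[CY26]{CY26} I. Chifan and Z. Yang, \textit{Bi-exact wreath-like product groups}. arXiv:2609.24923.
\bibitem[Cu77]{Cu77} J. Cuntz, \textit{Simple C$^*$-algebras generated by isometries}. Comm. Math. Phys. \textbf{57} (1977), 173--185.
\bibitem[DP23]{DP23} C. Ding and J. Peterson, \textit{Biexact von Neumann algebras}. arXiv:2309.10161.
\bibitem[HIK20]{HIK20} K. Hasegawa, Y. Isono and T. Kanda, \textit{Boundary and rigidity of nonsingular Bernoulli actions}. arXiv:2010.03117.
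\bibitem[HIK22]{HIK22} K. Hasegawa, Y. Isono and T. Kanda, \textit{Note on bi-exactness for creation operators on Fock spaces}. J. Math. Soc. Japan \textbf{74} (2022), 903--944. Numbering as in arXiv:2101.10592.
\bibitem[Hi03]{Hi03} F. Hiai, \textit{$q$-deformed Araki--Woods algebras}. Operator algebras and mathematical physics (Constan\c{t}a, 2001), Theta, 2003, 169--202.
\bibitem[HG04]{HG04} N. Higson and E. Guentner, \textit{Group C$^*$-algebras and K-theory}. Noncommutative geometry, Lecture Notes in Math. \textbf{1831}, Springer, 2004, 137--251.
\bibitem[Ho26]{Ho26} T. Hoshino, \textit{Relative bi-exactness and structural results for graph-wreath product von Neumann algebras}. arXiv:2601.18185.
\bibitem[HI17]{HI17} C. Houdayer and Y. Isono, \textit{Unique prime factorization and bicentralizer problem for a class of type III factors}. Adv. Math. \textbf{305} (2017), 402--455.
\bibitem[HU16]{HU16} C. Houdayer and Y. Ueda, \textit{Asymptotic structure of free product von Neumann algebras}. Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 489--516.
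\bibitem[Oz02]{Oz02} N. Ozawa, \textit{Nuclearity of reduced amalgamated free product C$^*$-algebras}. RIMS K\^oky\^uroku \textbf{1250} (2002), 49--55.
\bibitem[Oz04]{Oz04} N. Ozawa, \textit{Solid von Neumann algebras}. Acta Math. \textbf{192} (2004), 111--117.
\bibitem[Oz06]{Oz06} N. Ozawa, \textit{A Kurosh-type theorem for type $\rm II_1$ factors}. Int. Math. Res. Not. (2006), Art. ID 97560.
\bibitem[Sh97]{Sh97} D. Shlyakhtenko, \textit{Free quasi-free states}. Pacific J. Math. \textbf{177} (1997), 329--368.
\bibitem[Ta03]{Ta03} M. Takesaki, \textit{Theory of operator algebras II}. Encyclopaedia Math. Sci. \textbf{125}, Springer, 2003.
\bibitem[Wa26]{Wa26} Y. Wang, \textit{Solid group von Neumann algebras beyond biexactness}. arXiv:2612.15272.
\end{thebibliography}
}

\end{document}
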